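\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Improved bounds for monochromatic pairs $\{x+y,xy\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

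\begin{document}

\begin{abstract}
For large $r$, a monochromatic pair $\{x+y,xy\}$ with $x>y>2$ appears in every $r$-colouring of $[N]$ as soon as $N\ge\exp\exp(r^{2/3})$. Green and Sawhney obtained this with exponent $50$. Bounds for sumsets of quadratic non-residues lower the exponent further, to $\frac12+o(1)$ under the Paley graph conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N(r)$ be the least $N$ such that every $r$-colouring of $[N]=\{1,\dots,N\}$ has a colour class containing $x+y$ and $xy$ for some integers $x>y>2$. Green and Sawhney \cite{GS25} proved that $N(r)\le\exp\exp(r^{50})$ for large $r$. Our main result brings the exponent below $1$.

\begin{theorem}\label{thm:main}
For all sufficiently large $r$ we have $N(r)\le\exp\exp(r^{2/3})$. More precisely,
\[ \log\log N(r)\ll r^{2/3}(\log r)^{-1/3}. \]
\end{theorem}

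The number $2/3$ comes from square-root cancellation in a bilinear character sum. Call $\alpha\in(0,\frac12]$ \emph{admissible} if $\min(|A|,|B|)\ll_\alpha p^{\alpha}$ whenever $p$ is an odd prime, $A,B\subset\F_p$, and $A+B$ consists of quadratic non-residues.

\begin{theorem}\label{thm:alpha}
If $\alpha$ is admissible, then $\log\log N(r)\ll_\alpha r^{1/(2-\alpha)}(\log r)^2$.
\end{theorem}

\begin{remarks}
The constants in Theorem~\ref{thm:main} are effective. It is classical that $\frac12$ is admissible. The recent preprint \cite{Pal26} gives admissibility of $\frac25$, and with that input Theorem~\ref{thm:alpha} yields
\[ N(r)\le\exp\exp\big(r^{5/8+o(1)}\big). \]
We have not checked that preprint, and nothing else here depends on it. The Paley graph conjecture implies that every $\alpha\in(0,\frac12]$ is admissible, which gives the exponent $\frac12+o(1)$.
\end{remarks}

As for lower bounds, it is shown in \cite{GS25} that $N(r)\gg 3^r$. We do not decide whether $N(r)$ is singly or doubly exponential. In Section~\ref{sec:remarks} we show that our reduction cannot give an exponent below $\frac12$, and explain why we expect $\frac12$ to be the truth.

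\subsection{Previous results}
The finiteness of $N(r)$ is due to Moreira \cite{Mor17}, who found monochromatic triples $\{x,x+y,xy\}$. Alweiss \cite{Alw24} gave a second proof. Richter \cite{Ric25} treated $\{x+y,xy\}$ analytically, using logarithmic averages, and the bound of \cite{GS25} builds on his method. Since then Richter and Tsinas \cite{RT26} have proved a density version of Moreira's theorem, and a proof of Hindman's conjecture on sums and products has been announced in \cite{OAI26}. We know of no bound for $N(r)$ in the literature better than that of \cite{GS25}. For the corresponding questions in $\F_p$, see Shkredov \cite{Shk09} and Green and Sanders \cite{GS16}.

\subsection{Proof outline}
We reduce to a problem about congruences. Let $\eta(r)$ be the infimum, over all $M\ge1$ and all $r$-colourings of $\Z/M\Z$, of the probability that $x+2v$ and $2xv$ have the same colour. Here $x\in\Z/M\Z$ and $v\in(\Z/M\Z)^\times$ are independent and uniform. (The factor $2$ is needed because $x+y\equiv xy\pmod 2$ forces $y$ to be even.) Both theorems follow at once from the next two statements, in which $r$ is large.

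\begin{proposition}\label{prop:mod}
We have $\log(1/\eta(r))\ll r^{2/3}(\log r)^{-1/3}$. If $\alpha$ is admissible, then $\log(1/\eta(r))\ll_\alpha r^{1/(2-\alpha)}(\log r)^2$.
\end{proposition}

\begin{proposition}\label{prop:transfer}
We have $\log N(r)\le(r/\eta(r))^{O(1)}$.
\end{proposition}

Consider first Proposition~\ref{prop:mod}. Modulo $p$, the directed graph joining $x+y$ to $xy$ is an expander, and about half of its vertices carry loops. We must colour a tensor product of such graphs. At each prime we choose a random residue and a random loop, and we allow ourselves to switch from the residue to the loop at a limited number of primes. If there are few monochromatic edges, expansion shows that few colours can be reached by switching. A density increment shows that each of them can be excluded by $O(1)$ prescribed switches. Making all these switches gives a point with no colour. The underlying principle, that independent sets in graph products are governed by few coordinates, appears in work of Dinur, Friedgut and Regev \cite{DFR08}.

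For Proposition~\ref{prop:transfer}, let $A$ be a colour class and let $t$ be a small power of $\log N$. A typical integer $m$ has about $t^{\log 2}$ divisors $y$ composed of primes from a suitable range. Let $h$ be a further divisor, composed of much larger primes. In Section~\ref{sec:equi} we count the $y$ with $m/(hy)+2hy\in A$. The count agrees with the prediction from the densities of $A$ in residue classes, with mean square error about $t$. Since $\log 2>\frac12$, this error is acceptable. The prediction involves $A$ at the scale of $m/(hy)$, whereas the product $2m$ lies at a larger scale. In Section~\ref{sec:rec} we show that $h$ can usually be chosen so that $A$ is dense at the smaller scale as well.

The second moment with logarithmic weights follows \cite{Ric25}, and the change of variables and the two smoothing operators in Section~\ref{sec:equi} are adapted from \cite{GS25}. Unlike those papers, we use no highly divisible multipliers, and we do not need the number of divisors to be concentrated near its mean. We use instead the Vinogradov--Korobov estimate, which applies because $x$ is not too large in terms of $y$.

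\subsection{Notation}
Implied constants are absolute unless indicated otherwise. We write $e(\theta)=e^{2\pi i\theta}$, $[a,b]$ for the least common multiple of two integers, and $[H]$ for the set of positive integers up to a real number $H$. For $E\subset\R$, $|E|$ is Lebesgue measure. On $\R$ we use the Fourier transform $\wh\mu(\xi)=\int e^{-i\xi s}\,d\mu(s)$.

\section{Mixing in product spaces}\label{sec:mix}

Let $\Omega=\prod_{i\in\cP}\Omega_i$ be a finite product of finite probability spaces. We write $\pi$ for the measure on $\Omega$ or on any subproduct. A \emph{slice} of $F\subset\Omega$ is obtained by fixing some coordinates, and is regarded as a subset of the product of the other factors.

A \emph{coupling} of $\Omega_i$ is a function $\kappa_i:\Omega_i^2\to[0,\infty)$ whose average in either variable is identically $1$. Fix a coupling of each factor, and let $\lambda_i$ be the norm of the operator on $L^2(\Omega_i)$ with kernel $\kappa_i-1$. Put
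\[ \kappa(F,F'):=\E_{\xi,\xi'}1_F(\xi)1_{F'}(\xi')\prod_i\kappa_i(\xi_i,\xi_i'). \]
Every $f:\Omega\to\R$ has an orthogonal decomposition $f=\sum_{J\subset\cP}f_J$, where $f_J$ depends only on the coordinates in $J$ and has mean zero in each of them. The product coupling respects this decomposition. With $f=1_F$ and $f'=1_{F'}$ we therefore have
\begin{equation}\label{eq:ES}
|\kappa(F,F')-\pi(F)\pi(F')|\le\sum_{J\ne\emptyset}\Big(\prod_{i\in J}\lambda_i\Big)\|f_J\|_2\|f'_J\|_2 .
\end{equation}
In particular,
\begin{equation}\label{eq:mix}
\kappa(F,F')\ge\tfrac12\pi(F)\pi(F')\qquad\text{if}\qquad\pi(F),\pi(F')\ge2\max_i\lambda_i .
\end{equation}

The following is a weak form of the level-$d$ inequalities for global functions of Keevash, Lifshitz, Long and Minzer \cite{KLLM24} and Keller, Lifshitz and Marcus \cite{KLM23}. We include a short proof.

\begin{lemma}\label{lem:level}
Let $d\ge0$, let $q\ge2$ be even and let $0<\beta\le1$. Suppose that $f:\Omega\to[0,1]$ has mean at most $\beta$ whenever at most $d$ coordinates are fixed. Then
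\[ \sigma:=\Big(\sum_{|J|=d}\|f_J\|_2^2\Big)^{1/2}\ll_{d,q}\beta^{1-1/q}. \]
\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being clear. Let $\Xi$ be the disjoint union of the $\Omega_i$, with the sum of their measures. Define $G$ on $\Xi^d$ to be $|f_J|$ if its arguments lie in $d$ distinct factors, indexed by $J$, and $0$ otherwise. For a function of several variables in $\Xi$, let $\|\cdot\|_*$ be the largest $L^2$ norm obtainable after fixing some of the variables (possibly none or all).

Fix the coordinates in a non-empty set $I$. For $J\supset I$, the function $f_J$ becomes the $(J\setminus I)$-component of a signed sum of $2^{|I|}$ functions. Each of these is obtained from $f$ by fixing some coordinates of $I$ and averaging over the rest of $I$, and so satisfies the hypothesis with $d-|I|$ in place of $d$. By induction, $\|G\|_*\ll_{d,q}\sigma+\beta^{1-1/q}$.

Next suppose that $H(a,b,c)=\int G_1(a,c,z)G_2(b,c,z)\,dz$, where each letter is a tuple of variables. By Cauchy--Schwarz,
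\[ \int H^2\le\int\Big(\int G_1^2\,da\,dz\Big)\Big(\int G_2^2\,db\,dz\Big)dc\le\|G_1\|_*^2\|G_2\|_*^2 . \]
The same holds after fixing variables, so $\|H\|_*\le\|G_1\|_*\|G_2\|_*$.

Put $g=\sum_{|J|=d}f_J$ and expand $\E g^q$. A term vanishes if some coordinate occurs in exactly one of its $q$ factors. Thus $\E g^q$ is bounded by $O_{d,q}(1)$ integrals of products of $q$ copies of $G$, in which every variable occurs at least twice. Multiply the copies together one at a time, integrating out each variable at its last occurrence. The previous paragraph shows that each integral is at most $\|G\|_*^q$. H\"older's inequality now gives
\[ \sigma^2=\E fg\le\beta^{1-1/q}\|g\|_q\ll_{d,q}\beta^{1-1/q}(\sigma+\beta^{1-1/q}), \]
and the result follows.
\end{proof}

\begin{lemma}\label{lem:increment}
Let $r$ be large, let $\cP_0\subset\cP$, and suppose that $\lambda_i\le r^{-1/5}$ for all $i$. Suppose that $\pi(F)\ge r^{-2}$ and that $\pi(F)\ge4\lambda_i$ for all $i\notin\cP_0$. Then by fixing at most $1000$ coordinates, all in $\cP_0$, we can obtain a slice $F'$ with $\kappa(F',F')\ge\frac12r^{-4}$.
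\end{lemma}

\begin{proof}
As long as the density can be multiplied by at least $r^{1/50}$ by fixing at most $10$ coordinates in $\cP_0$, do so. This happens at most $100$ times. Let $F'$ be the final slice and $\delta\ge\pi(F)$ its density, and apply \eqref{eq:ES} to two copies of $F'$. The sets $J\not\subset\cP_0$ contribute at most $\delta^2/4$. Those with $|J|\ge11$ contribute at most $r^{-11/5}\delta\le r^{-1/5}\delta^2$. For the others, apply Lemma~\ref{lem:level} to the conditional expectation of $1_{F'}$ on the remaining coordinates of $\cP_0$, with $q=100$ and $\beta=\min(1,r^{1/50}\delta)$. Their contribution is
\[ \ll r^{-1/5}r^{1/25}\delta^{2-1/50}\le r^{-3/25}\delta^2 . \]
Hence $\kappa(F',F')\ge\delta^2/2$.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:alpha}.

\begin{lemma}\label{lem:heavy}
There is an absolute constant $C$ with the following property. Let $\lambda>0$ be sufficiently small, and suppose that $\lambda_i\le\lambda$ and $\kappa_i\le20$ for all $i$. Given $F\subset\Omega$, let $E_i$ be the set of values of $\xi_i$ whose slice has measure greater than $4\lambda$.
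\begin{enumerate}
\item If $\kappa(F,F)<\lambda^4$, then $\pi(F)\le C\lambda^2\log(1/\lambda)+\sum_i\pi(E_i)$.
\item Suppose that more than $C\log(1/\lambda)$ of the $E_i$ are non-empty. Then there are a two-element set $J$ and values $\xi_J,\xi'_J$, with $\kappa_i(\xi_i,\xi'_i)>0$ for $i\in J$, whose slices $F',F''$ satisfy $\kappa(F',F'')\ge\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(x)=x\log x-x+1\ge0$. If a set has measure $\delta$, and conditional measure $f_i$ given $\xi_i$, then subadditivity of entropy says that
\begin{equation}\label{eq:entropy}
\sum_i\E\,\phi(f_i/\delta)\le\log(1/\delta).
\end{equation}

(1) Delete from $F$ all points with some $\xi_i\in E_i$, leaving a set $F_1$ of measure $\delta$. For this set $f_i\le4\lambda$. Since $\phi(x)\ge(x-1)^2/(2B)$ on $[0,B]$ when $B\ge1$, \eqref{eq:entropy} gives $\sum_i\|f_i-\delta\|_2^2\le8\lambda\delta\log(1/\delta)$. By \eqref{eq:ES},
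\[ \lambda^4>\kappa(F_1,F_1)\ge\delta^2-8\lambda^2\delta\log(1/\delta)-\lambda^2\delta . \]
Thus $\delta\ll\lambda^2\log(1/\lambda)$.

(2) Consider only indices with $E_i\ne\emptyset$, and choose $e_i\in E_i$, with slice $F_i$. The supports of $\kappa_j(e_j,\cdot)$ and $\kappa_j(\cdot,e_j)$ have measure at least $1/20$. Call $j\ne i$ bad for $i$ if the conditional measure of $F_i$ given $\xi_j$ is less than $\pi(F_i)/2$ throughout one of these supports. By \eqref{eq:entropy}, only $O(\log(1/\lambda))$ indices are bad for any one $i$. So there are $i\ne j$, neither bad for the other. Take $\xi_i=e_i$ and $\xi'_j=e_j$. We can choose $\xi_j$ with $\kappa_j(\xi_j,e_j)>0$, and $\xi'_i$ with $\kappa_i(e_i,\xi'_i)>0$, so that both slices have measure at least $2\lambda$. Now apply \eqref{eq:mix}.
\end{proof}

\section{Colourings of residue classes}\label{sec:mod}

In this section we prove Proposition~\ref{prop:mod}. Let $p$ be an odd prime and $\chi$ the Legendre symbol. For $a,b\in\F_p$ write $a\to b$, and call $(a,b)$ an \emph{arrow}, if $ab\ne0$ and $\chi(a^2-4b)=1$. Call $\ell$ a \emph{loop} if $\ell\to\ell$. There are $p^2/2+O(p)$ arrows and $(p-3)/2$ loops. For $ab\ne0$ we have $2\cdot1_{a\to b}=1+\eps(a,b)$, where $\eps(a,b):=\chi(a^2-4b)-1_{a^2=4b}$. The usual Gauss sum bound for the matrix $\chi(a+b)$ gives
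\begin{equation}\label{eq:bilinear}
\Big|\sum_{a,b\in\F_p}f(a)g(b)\eps(a,b)\Big|\ll p^{1/2}\|f\|_{\ell^2}\|g\|_{\ell^2}.
\end{equation}

Let $r$ be large. The parameters $K\ge1$ and $r^{1/2}\le P_0\le P\le r$ will be chosen at the end. Let $\cP$ be the set of primes in $(P_0,r^3]$, so that $\sum_{p\in\cP}1/p\ll1$. Put $V=\prod_{p\in\cP}\F_p$. An arrow in a product of fields is a pair which is an arrow in each coordinate.

\subsection{Reduction to a product of fields}

\begin{lemma}\label{lem:reduce}
Suppose that in every $r$-colouring of $V$, at least a proportion $\eta'$ of the arrows are monochromatic. Then $\eta(r)\ge e^{-O(P_0)}\eta'$.
\end{lemma}

\begin{proof}
Take an $r$-colouring of $\Z/M\Z$. Replacing $M$ by a multiple, assume that all primes up to $r^3$ divide $M$. Pull the colouring back to $\prod_{p\mid M}\Z_p$, choose $x$ and the unit $v$ according to Haar measure, and put $y=2v$. Hensel's lemma shows that if we condition on the residues of $x,y$ modulo an odd prime $p$, and these are distinct, then $x+y$ and $xy$ become independent and uniform on their residue classes in $\Z_p$. We treat three ranges of primes.

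Let $p\le P_0$. The equation $x+y=xy$ has the solution $(\frac12,-1)$ if $p$ is odd, and $(\frac23,-2)$ if $p=2$. The map $(x,y)\mapsto(x+y,xy)$ has non-zero Jacobian there. By the $p$-adic inverse function theorem, we may condition on a neighbourhood of this solution so that $x+y$ and $xy$ become independent and uniform on the same ball. For $p\ge5$ a residue class modulo $p$ will do. Together these conditions have probability $e^{-O(P_0)}$.

For $p\in\cP$, condition on $x\not\equiv0,\pm y\pmod p$. Together these conditions have probability $\gg1$, and they make the image of $(x+y,xy)$ in $V^2$ a uniformly random arrow.

For $p>r^3$, both $x+y$ and $xy$ are uniform on $\Z_p$. We claim that their joint law is a coupling with $\lambda_p\ll p^{-1/2}$, on any finite quotient of $\Z_p$. Consider $\E f(x+y)g(xy)$. The event $x\equiv y\pmod p$ has probability $O(1/p)$ given either $x+y$ or $xy$, so it contributes $O(\|f\|_2\|g\|_2/p)$. Off this event we may replace $f,g$ by their averages on residue classes. The number of $(x,y)\in\F_p^2$ with $x\ne y$, $y\ne0$, $x+y=a$ and $xy=b$ is $1+\eps(a,b)+O(1_{b=0})$. The claim follows from \eqref{eq:bilinear}.

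Now give $a\in V$ a colour of density at least $1/r$ in the set of points which reduce to $a$ and lie in the chosen balls. Conditional on a monochromatic arrow of $V$, \eqref{eq:mix} shows that $x+y$ and $xy$ have the same colour with probability at least $1/(2r^2)$.
\end{proof}

\subsection{Coupling residues and loops}
Let $\Omega_p$ be the set of pairs $(u,\ell)\in\F_p^2$ with $\ell$ a loop and $u\ne0,\pm\ell$, with the uniform measure.

\begin{lemma}\label{lem:coupling}
For large $p$ there is a coupling $\kappa_p\le20$ of $\Omega_p$ with $\lambda_p\ll p^{-1/2}$ and the following properties. If $((u,\ell),(u',\ell'))$ has density $\kappa_p$, then each of $(u,u')$, $(u,\ell')$, $(\ell,u')$, $(\ell,\ell')$ is an arrow, and has density $O(1)$ with respect to the uniform measure on arrows. For $(u,u')$ this density is $1+O(p^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\kappa^0$ be $16$ if all four pairs are arrows, and $0$ otherwise. For fixed $(u,\ell)\in\Omega_p$, no non-empty subproduct of the polynomials $u^2-4T$, $\ell^2-4T$, $T(T-4)$ is a constant times a square. Indeed those containing the third have a simple zero at $0$, and the others are squarefree. The same is true of $T^2-4u'$, $T^2-4\ell'$, $T(T-4)$ for fixed $(u',\ell')\in\Omega_p$. By Weil's bound \cite[Chapter 11]{IK04}, the corresponding character sums are $O(\sqrt p)$. Hence every row and column average of $\kappa^0$ is $1+O(p^{-1/2})$.

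Write $\kappa^0=\prod_{i=1}^4(1+\eps_i)$, with one factor for each pair, so that $\kappa^0-1=\sum_i\eps_i\prod_{j<i}(1+\eps_j)$. In the $i$th term, fix the two variables not appearing in $\eps_i$. Each other factor then depends on at most one variable, so \eqref{eq:bilinear} applies. It follows that $\kappa^0-1$ has operator norm $O(p^{-1/2})$.

We next correct the marginals. On the space of functions $\psi=f(\xi)+g(\xi')$ with $\E g=0$, these estimates give $\E\kappa^0\psi^2\asymp\|f\|_2^2+\|g\|_2^2$, and the functional $\psi\mapsto\E(1-\kappa^0)\psi$ has norm $O(p^{-1/2})$. It is therefore represented, in the inner product with weight $\kappa^0$, by some $\psi_0=f_0(\xi)+g_0(\xi')$ with $\|f_0\|_2,\|g_0\|_2\ll p^{-1/2}$. This says exactly that $\kappa_p:=\kappa^0(1+\psi_0)$ has all row and column averages equal to $1$. The row equation
\[ (1+f_0(\xi))\,\E_{\xi'}\kappa^0(\xi,\xi')+\E_{\xi'}\kappa^0(\xi,\xi')g_0(\xi')=1 \]
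gives $f_0\ll p^{-1/2}$ pointwise, and similarly for $g_0$. So $\kappa_p=(1+O(p^{-1/2}))\kappa^0$.

Only the last assertion remains. Given an arrow $u\to u'$, Weil's bound gives $p/4+O(\sqrt p)$ choices of $\ell$ with $\ell\to u'$, and $p/4+O(\sqrt p)$ choices of $\ell'$ with $u\to\ell'$. By \eqref{eq:bilinear}, $p^2/32+O(p^{3/2})$ of the resulting pairs satisfy $\ell\to\ell'$. The main term does not depend on the arrow, as required.
\end{proof}

We use these couplings on $\Omega=\prod_{p\in\cP}\Omega_p$. For $\xi=(u_p,\ell_p)_p$ and a set $S$ of primes, let $\xi^S$ be the point with coordinate $\ell_p$ for $p\in S$ and $u_p$ otherwise. Let the \emph{weight} $w(p)$ be the least integer $j\ge0$ with $p\le4^jP$. Call $S\subset\cP$ \emph{cheap} if $\sum_{p\in S}w(p)\le K$. There are $O(4^jP/\log P)$ primes of weight $j$, so for any constant $C$,
\begin{equation}\label{eq:cheap}
\sum_{S\text{ cheap}}C^{|S|}\le16^K\prod_{p\in\cP}\big(1+C16^{-w(p)}\big)\le\exp\big(O_C(K+P/\log P)\big).
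\end{equation}

Fix an $r$-colouring of $V$. For a colour $c$, a set $J\subset\cP$ and $a\in\prod_{p\in J}\F_p$, let $F_c(J,a)$ be the set of $\xi\in\prod_{p\in\cP\setminus J}\Omega_p$ such that $(a,\xi^S)$ has colour $c$ for some cheap $S\subset\cP\setminus J$.

\begin{lemma}\label{lem:arrows}
Suppose that for some colour $c$, some $J$ with $|J|\le1000$ and some arrow $a\to a'$ on $J$ we have
\begin{equation}\label{eq:good}
\kappa\big(F_c(J,a),F_c(J,a')\big)\ge r^{-5}.
\end{equation}
Then the proportion $\eta'$ of monochromatic arrows in $V$ is at least $\exp(-O(K+P/\log P))$.
\end{lemma}

\begin{proof}
Sample $(\xi,\xi')$ from the product coupling on $\cP\setminus J$. For fixed $S,S'$, the pair $((a,\xi^S),(a',\xi'^{S'}))$ is a random arrow of $V$. Its density with respect to the uniform measure on arrows is a product. By Lemma~\ref{lem:coupling}, the factor at $p$ has $L^2$ norm at most $p$ if $p\in J$, $O(1)$ if $p\in S\cup S'$, and $1+O(1/p)$ otherwise. (In the last case we used that a density has mean $1$.) By Cauchy--Schwarz, the arrow is monochromatic with probability at most $r^{O(1)}C^{|S|+|S'|}\sqrt{\eta'}$. The sum of these probabilities over cheap $S,S'$ is at least $r^{-5}$. Now use \eqref{eq:cheap}.
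\end{proof}

\subsection{Eliminating the colours}

\begin{proof}[Proof of Proposition~\ref{prop:mod}]
We shall choose the parameters so that every $r$-colouring of $V$ satisfies the hypothesis of Lemma~\ref{lem:arrows}. Lemma~\ref{lem:reduce} will then give
\begin{equation}\label{eq:cost}
\log(1/\eta(r))\ll P_0+K+P/\log P .
\end{equation}
Suppose then that \eqref{eq:good} never holds for some colouring.

Say that $J\subset\cP$ \emph{kills} the colour $c$ at $\xi\in\Omega$ if there is no cheap $S\supset J$ for which $\xi^S$ has colour $c$. Let $j_c(\xi)$ be the least $j\ge0$ such that $c$ is killed by a set of at most $1000$ primes, each of weight at most $j$. Put $j_c(\xi)=\infty$ if there is no such $j$. Let $j_*$ be the largest weight in $\cP$, so that $4^{j_*}P\asymp r^3$. We claim that
\begin{equation}\label{eq:tail}
\pi(j_c>j)\ll2^{-j}P^{-1/2}\qquad(0\le j\le j_*).
\end{equation}
If not, Lemma~\ref{lem:increment} applies to $F=\{j_c>j\}$, with $\cP_0$ the set of primes of weight at most $j$. It gives a set $J\subset\cP_0$ with $|J|\le1000$, values $(u_p,\ell_p)_{p\in J}$, and a slice $F'$ with $\kappa(F',F')\ge r^{-5}$. The set $J$ does not kill $c$ at any point of $F$, so $F'\subset F_c(J,a)$ with $a=(\ell_p)_{p\in J}$. Since $a\to a$, this gives \eqref{eq:good}, contrary to assumption.

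Taking $j=j_*$ in \eqref{eq:tail}, we see that all the $j_c$ are finite with probability $1-O(r^{-1/2})$. Summing \eqref{eq:tail} over $j$ gives $\E j_c1_{j_c<\infty}\ll P^{-1/2}$. So there is some $\xi$ with $\sum_cj_c(\xi)\ll rP^{-1/2}$. Let $S$ be the union of the corresponding killing sets. Its total weight is at most $1000\sum_cj_c(\xi)$, so it is cheap if $K$ is a large constant multiple of $rP^{-1/2}$. But then $\xi^S$ has no colour, which is absurd. With $P_0=r^{1/2}$ and $P=(r\log r)^{2/3}$, \eqref{eq:cost} is the first assertion.

Now let $\alpha$ be admissible, allow constants to depend on $\alpha$, and take $P_0=P=r^{1/(2-\alpha)}$. Again suppose that \eqref{eq:good} never holds. Let $F_c\subset\Omega$ be the set $F_c(J,a)$ with $J$ empty, and apply Lemma~\ref{lem:heavy} to it with $\lambda\asymp P^{-1/2}$. The slice of $F_c$ at $(u_p,\ell_p)_{p\in J}$ is covered by the $2^{|J|}$ sets $F_c(J,a)$ with $a_p\in\{u_p,\ell_p\}$. The conclusion of Lemma~\ref{lem:heavy}(2) would therefore imply \eqref{eq:good}. Hence only $O(\log r)$ of the sets $E_p$ are non-empty.

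Let $I_p$ be the set of $a\in\F_p^\times$ with $\pi(F_c(\{p\},a))\ge2\lambda$. Every member of $E_p$ has a coordinate in $I_p$, so $\pi(E_p)\ll|I_p|/p$. By \eqref{eq:mix} and our assumption, there is no arrow within $I_p$. Let $A$ be the set of squares of some $\lfloor|I_p|/2\rfloor$ elements of $I_p$, and let $B=(-4\cdot I_p)\setminus(-A)$. Then $A+B$ consists of non-residues, and admissibility gives $|I_p|\ll p^\alpha$. By Lemma~\ref{lem:heavy}(1), it follows that $\pi(F_c)\ll P^{\alpha-1}\log r$.

Outside $F_c$ the empty set kills $c$. Thus $\E j_c1_{j_c<\infty}\le j_*\pi(F_c)\ll P^{\alpha-1}(\log r)^2$. We reach the same contradiction as before if $K$ is a large constant multiple of $rP^{\alpha-1}(\log r)^2=P(\log r)^2$. The second assertion now follows from \eqref{eq:cost}.
\end{proof}

\section{An equidistribution theorem for divisors}\label{sec:equi}

\subsection{Parameters and statement}\label{sec:param}
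Let $t$ be a large integer. For the rest of the paper put
\begin{gather*}
Z=t^5,\qquad\Lambda=\operatorname{lcm}(1,\dots,Z),\qquad M=\Lambda^2=e^{O(Z)},\\
Y=\exp(t^{102}),\qquad z=\exp(t^{120}),\qquad U=t^{120.01},\qquad L=t^{130},\qquad N=e^L .
\end{gather*}
Call a prime $p$ \emph{low} if $t^{100}<\log p\le t^{101}$, and \emph{high} if $U<\log p\le t^{120.02}$. Let $\cY\subset[Y]$ be the set of products of at most $t$ distinct low primes, including $1$. Let $\cH$ be the set of integers $h$ with $U<\log h\le t^{120.03}$ and no prime factor up to $z$. A quantity is \emph{negligible} if it is $O(e^{-t})$. Write $\tau(m)$ for the number of $y\in\cY$ dividing $m$. By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\sum_{y\in\cY}\frac1y\ll t,\qquad\sum_{y_1,y_2\in\cY}\frac1{[y_1,y_2]}\ll t^3,\qquad\frac1L\sum_{m\le N^2}\frac{\tau(m)^3}m\ll t^7 .
\end{equation}

For $F:\N\to\R$ put $\|F\|^2=L^{-1}\sum_n|F(n)|^2/n$. Let $A$ be a set of integers in $(N^{1/2},N]$. For $b\in\Z/M\Z$ and $s\in\R$ define
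\[ g_b(s):=\E_{v\in(\Z/M\Z)^\times}\sum_{\substack{n\in A,\ s\le\log n<s+1\\ n\equiv b/v+2v\ (\mathrm{mod}\ M)}}\frac Mn . \]
Then
\begin{equation}\label{eq:lip}
0\le g_b\le2,\qquad|g_b(s)-g_b(s')|\ll|s-s'|+N^{-1/3}.
\end{equation}
Finally set
\[ D_h(m):=\sum_{y\in\cY,\ y\mid m}\Big(1_A\Big(\frac my+2hy\Big)-g_{hm}\Big(\log\frac my\Big)\Big). \]

\begin{proposition}\label{prop:equi}
We have $\sum_{h\in\cH}\|D_h\|^2/h\ll t^{1.03}$.
\end{proposition}

\subsection{Proof of the equidistribution theorem}
Let $W(h)$ be $\prod_{p\le z}(1-1/p)^{-1}$ if $h$ has no prime factor up to $z$, and $0$ otherwise. Define $W_0$ in the same way with $Z$ in place of $z$. Cover $\cH$ by intervals $(X,2X]$, where $X$ runs over the powers of $2$ between $e^U/2$ and $\exp(t^{120.03})$. Write $\E_X$ for the average over these $X$, and $\E_h$ for the average over $h\in(X,2X]$. Since $W\asymp t^{120}$ on $\cH$, it suffices to prove that
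\begin{equation}\label{eq:goal}
\E_X\E_hW(h)\|D_h\|^2\ll t .
\end{equation}
By Lemma~\ref{lem:sieve}, for each unit $v$ modulo $M$ we have
\begin{equation}\label{eq:Wmean}
\E_hW(h)1_{h\equiv v\ (\mathrm{mod}\ M)}\ll1/\varphi(M),\qquad\text{and so}\qquad\E_hW(h)\ll1 .
\end{equation}
Apply Parseval's identity to $1_A(n)/\sqrt{Ln}$. This gives a measure $\rho$ on $\R/\Z$, of mass at most $1$, such that
\begin{equation}\label{eq:spectral}
\Big\|\sum_jc_j1_A(\cdot+j)\Big\|^2=\int\Big|\sum_jc_je(j\theta)\Big|^2d\rho(\theta)+O(N^{-1/3})
\end{equation}
whenever the $c_j$ are real, supported on $|j|\le N^{1/10}$, and $\sum|c_j|\ll1$.

Let $H^\pm=\lfloor XY^{\pm6}\rfloor$, and define
\[ F^\pm(n):=\E_{j\in[H^\pm]}1_A(n+jM),\qquad T_hF(m):=\sum_{y\in\cY,\ y\mid m}F\Big(\frac my+2hy\Big). \]
Write $D_h=T_h(1_A-F^-)+T_h(F^--F^+)+R_h$. We prove \eqref{eq:goal} for each of the three terms.

\medskip
\emph{The first term.} Fix $X$ and put $F=1_A-F^-$. Expand the square, writing $y_1=da_1$ and $y_2=da_2$ with $d,a_1,a_2$ pairwise coprime. This gives
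\[ \E_hW(h)\|T_hF\|^2=\sum_{y_1,y_2\in\cY}\frac{\Gamma(W)}{[y_1,y_2]}, \]
where $\Gamma$, which depends on $y_1,y_2$, is given by
\[ \Gamma(W):=\E_hW(h)\frac1L\sum_m\frac{F(a_2m+2hda_1)F(a_1m+2hda_2)}m . \]
The terms with $y_1=y_2$ contribute $O(t)$. Suppose that $y_1\ne y_2$, and put $\Delta=2d(a_1^2-a_2^2)$ and $J=\lfloor X/Y^3\rfloor$. Then $0<|\Delta|\le2Y^2$. The substitution
\begin{equation}\label{eq:subs}
(h,m)\longmapsto(h+a_1j,\ m-2da_2j)
\end{equation}
adds $\Delta j$ to the first argument of $F$ and fixes the second. For $1\le j\le YJ$ its effect on the range of $h$ and on the weight $1/m$ is negligible. Indeed $h$ moves by at most $X/Y$, while $m$ moves by at most $N^{1/10}$ and is at least $N^{1/3}$ in any non-zero term.

First use \eqref{eq:subs} with $a_2j$ in place of $j$, and average over $j\in[J]$. Up to a negligible error, $\Gamma(W)-\Gamma(W_0)$ is
\[ \E_h\frac1L\sum_m\frac{F(a_1m+2hda_2)}{\sqrt m}\ \E_{j\in[J]}(W-W_0)(h+a_1a_2j)\,\frac{F(a_2(m+\Delta j)+2hda_1)}{\sqrt{m+\Delta j}} . \]
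For fixed $h$ the average over $j$ is a convolution in $m$. By Parseval, the expression is
\[ \ll\E_h\sup_\theta\big|\E_{j\in[J]}(W-W_0)(h+a_1a_2j)e(j\theta)\big| . \]
The sum of $1/p$ over $p\mid a_1a_2$ is at most $2t\exp(-t^{100})$. We may therefore discard the $h$ not coprime to $a_1a_2$, and drop these primes from the product defining $W$. Lemma~\ref{lem:sieve}(2) then gives $\Gamma(W)-\Gamma(W_0)\ll1/Z$. By \eqref{eq:mertens} the total contribution of these differences is acceptable.

Next use \eqref{eq:subs} with $\Lambda j$ in place of $j$, which preserves $W_0\ll\log t$. With $F_\Delta(n):=\E_{j\in[J]}F(n+\Lambda\Delta j)$ we get, up to a negligible error,
\[ \Gamma(W_0)\ll\log t\cdot\E_h\frac1L\sum_m\frac{|F_\Delta(a_2m+2hda_1)|}m\ll\log t\cdot\|F_\Delta\| . \]
For the last step, note that $1/m\ll a_2/n$ when $n=a_2m+2hda_1$ is in the support of $F_\Delta$, and that $n$ determines $h$ modulo $a_2$. We shall show that, for every $\theta$,
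\begin{equation}\label{eq:multiplier}
\sum_{y_1\ne y_2}\frac1{[y_1,y_2]}\big|\E_{j\in[J]}e(\Lambda\Delta j\theta)\big|^2\big|1-\E_{j\in[H^-]}e(Mj\theta)\big|^2\ll\frac{t^3\log t}Z .
\end{equation}
By \eqref{eq:spectral}, \eqref{eq:mertens} and Cauchy--Schwarz, the terms $\Gamma(W_0)$ then contribute $O(t^{1/2}(\log t)^{3/2})$, which is acceptable.

The pairs with $\|\Lambda\Delta\theta\|_{\R/\Z}>Z/J$ contribute $O(t^3/Z^2)$ to \eqref{eq:multiplier}. For any other pair, $\Lambda\theta$ is within $Z/J$ of a reduced fraction whose denominator $k$ divides $\Delta$. As $|\Delta|\le2Y^2$ and $J\ge Y^{10}$, this fraction is the same for all such pairs. If $k\mid\Lambda$ then $\|M\theta\|_{\R/\Z}\le\Lambda Z/J$, and the last factor in \eqref{eq:multiplier} is negligible. Otherwise some prime power $p^\nu>Z$ divides $k$, and it is enough to bound the sum of $1/(da_1a_2)$ over pairs $y_1\ne y_2$ with $p^\nu\mid\Delta$.

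The terms with $p\mid da_1a_2$ are negligible in total, since $p$ is then low. In the others $p^\nu\mid2(a_1^2-a_2^2)$. By symmetry we may assume $a_1>1$, say $a_1=qa'$ with $q$ a low prime. Given $d,a',a_2$, the prime $q$ lies in $O(1)$ reduced classes modulo $p^\nu$. The sum of $1/q$ over such low primes is $O(\log t/Z)$. This follows from the Brun--Titchmarsh inequality if $p^\nu\le\exp(t^{100}/2)$, and by summing over all integers in the relevant range and classes otherwise. Summing over $d,a',a_2$ proves \eqref{eq:multiplier}.

\medskip
\emph{The second term.} Put $G=F^--F^+$. Its multiplier in \eqref{eq:spectral} is
\[ \ll\min\Big(1,\ XY^6\|M\theta\|_{\R/\Z},\ \frac{Y^6}{X\|M\theta\|_{\R/\Z}}\Big). \]
The squares of these bounds sum to $O(\log Y)$ over $X$, so $\E_X\|G\|^2\ll t^{-18}$. Also
\[ |T_hG(m)|^2\le\tau(m)^{3/2}\Big(\sum_{y\in\cY,\ y\mid m}|G(m/y+2hy)|^2\Big)^{1/2}. \]
Cauchy--Schwarz and \eqref{eq:mertens} give $\|T_hG\|^2\ll t^{7/2}(t\|G\|^2)^{1/2}=t^4\|G\|$. So this term contributes $O(t^{-5})$.

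\medskip
\emph{The third term.} Fix $X$. For real $u>0$ and $a\in\Z/M\Z$ put
\[ \Phi(u,a):=\frac1{H^+}\#\{n\in A:\ u<n\le u+H^+M,\ n\equiv a\ (\mathrm{mod}\ M)\}. \]
Then $F^+(n)=\Phi(n,n)$, and moving $u$ by at most $4XY$ changes $\Phi$ by $O(Y^{-5})$. For $(s,v)\in\R\times(\Z/M\Z)^\times$ put $\psi_b(s,v):=\Phi(e^s,b/v+2v)-g_b(s)$. Up to a function of negligible norm,
\[ R_h(m)=\sum_{y\in\cY,\ y\mid m}\psi_{hm}(\log(m/y),hy). \]
This depends only on $h$ modulo $M$. By \eqref{eq:Wmean} we may replace $h$ by a uniformly random unit $v$, losing a constant factor. Expand the square, and split according to $b=vm$ modulo $M$. Then $m$ runs over a progression of modulus $M[y_1,y_2]\le Y^3$. The functions $\psi_b$ vary negligibly between consecutive terms, so we may replace the sum by an integral. It remains to bound, for each $b$,
\begin{equation}\label{eq:mellin}
\sum_{y_1,y_2\in\cY}\frac1{[y_1,y_2]}\E_v\frac1L\int\psi_b(s-\log y_1,vy_1)\,\psi_b(s-\log y_2,vy_2)\,ds .
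\end{equation}
Apply Plancherel's theorem on $\R\times(\Z/M\Z)^\times$, noting that $\E_v\int\psi_b^2\ll L$. At the frequency $(\xi,\chi)$ the multiplier is
\[ \sum_{y_1,y_2\in\cY}\frac{\chi(y_1)\overline{\chi(y_2)}(y_1/y_2)^{-i\xi}}{[y_1,y_2]}=\prod_{q\text{ low}}\Big(1+\frac{1+2\operatorname{Re}(\chi(q)q^{-i\xi})}q\Big)+O(2^{-t}t^5). \]
The error accounts for the products of more than $t$ primes; it follows on inserting a weight $2$ for each prime factor. The multiplier is always $O(t^3)$. By Lemma~\ref{lem:VK} it is $O(t)$ outside two regions: that where $|\xi|>N^4$, and that where $\chi$ is principal and $|\xi|\le t^{-100}$.

Each $\psi_b(\cdot,v)$ has total variation $O(N)$, and hence Fourier transform $O(N/|\xi|)$. So the first region is negligible. For the second, put $f(s)=\E_v\Phi(e^s,b/v+2v)$. The component of $\psi_b$ at the principal character is $f-g_b$. Integrating the definition of $\Phi$ gives
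\[ g_b(s)=\int_0^1f(s+u)\,du+O(N^{-1/4}), \]
with an error supported on $[0,L]$. Averaging over a unit interval multiplies $\wh f(\xi)$ by $1+O(|\xi|)$. The second region therefore contributes $O(t^3t^{-200})$. Thus \eqref{eq:mellin} is $O(t)$, and Proposition~\ref{prop:equi} is proved.\qed

\section{Recurrence of scales}\label{sec:rec}

Let $\omega$ be a random set containing each high prime $p$ independently with probability $1/p$. We show that subtracting logarithms of products of these primes usually returns us to a given set. The use of a Fourier estimate followed by a fresh prime is in the spirit of Maier and Tenenbaum \cite{MT84}.

\begin{proposition}\label{prop:rec}
There is an absolute $c_0\in(0,10^{-4})$ such that the following holds with $\delta=t^{-c_0}$. Let $E\subset\R$ be measurable, and let $\cS$ be the set of $s\in[0,L]$ such that
\begin{enumerate}
\item $|E\cap[s-2U,s+2U]|\ge\delta U$, and
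\item with probability greater than $\delta$, no product $h>1$ of distinct primes of $\omega$ satisfies $\operatorname{dist}(s-\log h,E)\le2/t$.
\end{enumerate}
Then $|\cS|\le\delta L$.
\end{proposition}

\begin{proof}
Suppose not. Let $n=\lceil C\log(1/\delta)\rceil$, with $C$ a large constant, and let $\beta=4^{-n}\delta^3$. Take $c_0$ so small that $\beta\ge t^{-1/2000}$. Implied constants will not depend on $C$ or $c_0$.

\medskip
\emph{Choice of a point.} Let $E'$ be the union of the intervals $[i/t,(i+1)/t]$, $i\in\Z$, which meet $E\cap(\cS+[-2U,2U])$. Integrating (1) over $\cS$ gives $|E'|\ge\delta^2L/4$. So $E'$ has density at least $\delta^3$ in some interval of length $D:=t^{120.02}/2$. Let $I_1$ be a closed subinterval maximising
\[ \Psi(I):=|E'\cap I|/|I|^{7/8}. \]
For $k<n$, let $I_{k+1}$ maximise $\Psi$ among closed subintervals of the right third of $I_k$. Write $\ell_k=|I_k|$. By maximality, and since $(2/3)^{7/8}<3/4$, the left and right thirds of $I_k$ each contain at least a quarter of $E'\cap I_k$. Hence $\Psi(I_k)\ge\beta D^{1/8}$ for $k\le n$. It follows that $\ell_k\ge\beta^8D\ge100U$, and that $E'$ has density at least $\beta$ in $I_k$. Since $E'$ meets the right third of $I_n$, some $s\in\cS$ lies within $3U$ of the right third of every $I_k$. We show that this $s$ fails (2).

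Let $\mu_k$ be the uniform probability measure on the part of $E'$ in the left third of $I_k$. Then $\mu_k(I)\le4(|I|/\ell_k)^{7/8}$ for every interval $I$. Let $d_*$ be the least integer with $3^{d_*}\ge\beta^{-8}$, and note that $3^{-d_*}\ell_k\ge U$. For $d\ge0$ we have
\begin{equation}\label{eq:energy}
\int_{|\xi|\le3^d/\ell_k}|\wh\mu_k|^2\ll\frac{3^{d/8}}{\ell_k},\qquad\int_\R|\wh\mu_k|^2\ll\frac{3^{d_*/8}}{\ell_k},\qquad\int_{|\xi|>N}|\wh\mu_k|^2\ll\frac1{\ell_k}.
\end{equation}
The first bound is Plancherel's theorem for the convolution of $\mu_k$ with the uniform measure on $[0,3^{-d}\ell_k]$. The second holds because the density of $\mu_k$ is at most $4/(\beta\ell_k)$. The third holds because this density has $O(t\ell_k)$ jumps.

\medskip
\emph{The primes congruent to $1$ modulo $4$.} Let $d_0$ be a large absolute constant. For $d_0\le d\le d_*$ put
\[ \omega_{k,d}:=\{p\in\omega:\ p\equiv1\ (\mathrm{mod}\ 4),\ 3^{-d}\ell_k<\log p\le3^{-d_0}\ell_k\}. \]
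Let $\Xi_{k,d}=\{3^d<\ell_k|\xi|\le3^{d+1}\}$ for $d_0<d<d_*$, and let $\Xi_{k,d_*}=\{3^{d_*}/\ell_k<|\xi|\le N\}$. For $\xi\in\Xi_{k,d}$, Mertens' theorem and Lemma~\ref{lem:VK}, applied to both characters modulo $4$, give
\[ \E\prod_{p\in\omega_{k,d}}\cos^2\Big(\frac{\xi\log p}2\Big)\le\exp\Big(-\sum_p\frac{1-\cos(\xi\log p)}{2p}\Big)\ll3^{-(d-d_0)/4}. \]
Here the sum is over all primes eligible for $\omega_{k,d}$. For $d_0<d\le d_*$, it follows from this and \eqref{eq:energy} that the random variable
\[ 3^{-d_0/4}\ell_k\int_{\Xi_{k,d}}|\wh\mu_k(\xi)|^2\prod_{p\in\omega_{k,d}}\cos^2\Big(\frac{\xi\log p}2\Big)d\xi\ +\ \frac1{\ell_k}\sum_{p\in\omega_{k,d}\setminus\omega_{k,d-1}}\log p \]
has mean $O(3^{-d/8})$, uniformly in $d_0$. Let $B_{k,d}$ be the event that it exceeds $3^{-d/16}$, so that $\Prob(B_{k,d})\ll3^{-d/16}$. Fix $d_0$ so large that
\[ \sum_{d>d_0}3^{-d/16}\le\frac1{10},\qquad\sum_{d_0<d\le d_*}3^{d/32}\Prob(B_{k,d})\le\frac1{200}. \]

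Call $k\in[n]$ bad if some $B_{k,d}$ occurs, and good otherwise. Suppose that at least $n/2$ indices are bad. Let $k_1$ be the least, and let $B_{k_1,d_1}$ occur. Let $k_2$ be the least bad index with $k_2\ge k_1+d_1$, and continue in this way. Then $\sum_id_i\ge n/2$. Since $\ell_{k_{i+1}}\le3^{-d_i}\ell_{k_i}$, the events $B_{k_i,d_i}$ involve disjoint sets of primes. Summing over all possible sequences $(k_i,d_i)$, we get
\[ \Prob(\text{at least $n/2$ indices are bad})\le3^{-n/64}\Big(1+\frac1{200}\Big)^n\le e^{-n/100}. \]

\medskip
\emph{The primes congruent to $3$ modulo $4$.} Condition on the primes congruent to $1$ modulo $4$, and suppose that at least $n/2$ indices are good. For good $k$, let $\nu_k$ be the law of $u+\log h'$, where $u$ has law $\mu_k$ and $h'$ is the product of an independent uniformly random subset of $\omega_{k,d_*}$. Goodness and \eqref{eq:energy} give $\int|\wh\nu_k|^2\ll1/\ell_k$. By Plancherel and Cauchy--Schwarz, the support $S_k$ of $\nu_k$ has measure $\gg\ell_k$. Goodness also gives $\log h'\le\ell_k/10$, so $s-S_k\subset[\ell_k/5,3\ell_k/2]$.

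Consider the primes $p\equiv3\pmod4$ with $\log p$ within $1/t$ of $s-S_k$. They are high, and by the prime number theorem modulo $4$ with the classical error term, their reciprocals have sum $\gg1$. Each prime arises for at most three values of $k$. So with probability $1-e^{-c'n}$ or more, for some absolute $c'>0$, one such prime belongs to $\omega$. Then $s-\log(ph')$ is within $1/t$ of $E'$ for some $h'$, and hence within $2/t$ of $E$.

For large $C$ we have $e^{-n/100}+e^{-c'n}\le\delta$. Thus $s$ fails (2), a contradiction.
\end{proof}

\section{Proof of the main theorems}

It remains only to prove Proposition~\ref{prop:transfer}. Put $\eta=\eta(r)$ and $\gamma=\eta/(6r^2)$. Choose a large integer $t\le\gamma^{-O(1)}$ such that $\delta=t^{-c_0}\le\gamma^3$, and use the parameters of Section~\ref{sec:param}. We show that every $r$-colouring of $[N]$ contains the required pair. This suffices because $\log N=t^{130}$.

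\subsection{Choosing the colour}
Call an interval $I=[iU,(i+1)U)$ with $i\in\Z$ a \emph{block} if it lies in $[L/2+1,L-2]$. For a set $A$ and a class $a$ modulo $2M$, put
\[ d_I(A,a):=\frac{2M}U\sum_{\substack{n\in A,\ \log n\in I\\ n\equiv a\ (\mathrm{mod}\ 2M)}}\frac1n . \]
For each block, colour $\Z/2M\Z$ by giving $a$ a colour whose class has $d_I(\cdot,a)\ge0.9/r$. Apply the definition of $\eta$ to these colourings, put $b=xv$, and use the pigeonhole principle. We obtain a colour class $A$, which we may intersect with $(N^{1/2},N]$, such that
\[ d_I(A,2b)\ge0.9/r\qquad\text{and}\qquad d_I(A,b/v+2v)\ge0.9/r \]
for a proportion at least $\eta/r$ of triples $(I,b,v)$. For a proportion at least $\eta/(2r)$ of pairs $(I,b)$, this holds for a proportion at least $\eta/(2r)$ of units $v$. Passing from a class modulo $2M$ to a class modulo $M$ at worst halves the density. These pairs therefore satisfy
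\begin{equation}\label{eq:rich}
d_I(A,2b)\ge\gamma\qquad\text{and}\qquad\int_Ig_b(s)\,ds\ge\gamma U .
\end{equation}
Both conditions depend only on $b$ modulo $M$. Call $(I,b)$, with $b\in\Z/M\Z$, \emph{rich} if they hold. The proportion of rich pairs is at least $\gamma$.

\subsection{Finding the pair}
Choose $(I,b)$ uniformly, then $s\in I$ uniformly, and then $m$ uniformly among the integers with $m\equiv b\pmod M$ and $s\le\log m<s+1/t$. Each integer $m_0$ is chosen with probability $O(1/(Lm_0))$. Given $(I,b)$, we have $2m\in A$ with probability $d_I(A,2b)+O(1/t)$. Hence
\begin{equation}\label{eq:first}
\Prob\big((I,b)\text{ is rich and }2m\in A\big)\ge\gamma^2/2 .
\end{equation}

We claim that, outside an event of probability $O(\delta)$, if $(I,b)$ is rich then $m$ has a divisor $h\in\cH$ with
\begin{equation}\label{eq:second}
\sum_{y\in\cY,\ y\mid m}g_b\Big(\log\frac m{hy}\Big)\ge\frac\gamma8t^{2/3}.
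\end{equation}
By Lemma~\ref{lem:sieve}(1), we may treat each low or high prime $p$ as dividing $m$ with probability $1/p$, independently of the others and of $(s,b)$. The number of low prime factors has mean $\log t+O(1)$. Since $2/(3\log2)<0.97$, Chernoff's inequality gives $2^{\#\{\text{low factors}\}}\ge t^{2/3}$ with probability $1-O(\delta)$. By Markov's inequality we may also assume that there are at most $t$ low factors and at most $t^{0.01}$ high ones. Then $\tau(m)\ge t^{2/3}$, and every product $h>1$ of distinct high factors lies in $\cH$.

Condition on $b$ and on the low factors. Let $G(u)$ be the average of $g_b(u-\log y)$ over the $y\in\cY$ dividing $m$, and put $E=\{G\ge\gamma/4\}$. If $(I,b)$ is rich then $\int_{I+[0,U]}G\ge\gamma U$, because $\log Y\le U$. Since $G\le2$, this gives $|E\cap(I+[0,U])|\ge\gamma U/4$. Thus every $s\in I$ satisfies condition (1) of Proposition~\ref{prop:rec}. The blocks have total length at least $L/3$. That proposition therefore shows that, outside an event of probability $O(\delta)$, richness implies $\operatorname{dist}(s-\log h,E)\le2/t$ for some product $h>1$ of distinct high factors. By \eqref{eq:lip} we then have $G(\log(m/h))\ge\gamma/8$, which proves the claim.

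Next, Proposition~\ref{prop:equi} and Markov's inequality give
\begin{equation}\label{eq:third}
\Prob\Big(|D_h(m/h)|\ge\frac\gamma8t^{2/3}\text{ for some }h\in\cH\text{ dividing }m\Big)\ll\gamma^{-2}t^{1.03-4/3}\ll\delta .
\end{equation}
Since $\delta\le\gamma^3$ and $r$ is large, the event in \eqref{eq:first} is not covered by these exceptional events. So there are $m$ with $2m\in A$, and a divisor $h\in\cH$ of $m$, such that \eqref{eq:second} holds and $|D_h(m/h)|<\gamma t^{2/3}/8$. The members of $\cY$ are coprime to $h$, so $m$ and $m/h$ have the same divisors in $\cY$. By the definition of $D_h$, one such divisor $y$ satisfies $m/(hy)+2hy\in A$.

The integers $m/(hy)$ and $2hy$ thus have both their sum and their product in $A$. Since $m/(hy)\ge N^{1/3}>2hy>2$, this proves Proposition~\ref{prop:transfer}. Together with Proposition~\ref{prop:mod}, it gives Theorems~\ref{thm:main} and~\ref{thm:alpha}.\qed

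\section{Further remarks}\label{sec:remarks}

The exponent in Proposition~\ref{prop:mod} cannot be lowered below $\frac12$. Let $\cR$ be a set of $\gg(r/\log r)^{1/2}$ odd primes with sum less than $r$, and let $M'$ be their product. Colour $n\in\Z/M'\Z$ by the pair $(p,n\bmod p)$, where $p\in\cR$ is least such that $n^2-4n$ is a non-residue modulo $p$. Use one spare colour if there is no such $p$. If $x+y\equiv xy\equiv n\pmod p$ then $n^2-4n\equiv(x-y)^2$, so only the spare colour contains pairs. Its density is $\prod_{p\in\cR}\frac{p+1}{2p}\le(2/3)^{|\cR|}$. Hence
\[ \log(1/\eta(r))\gg(r/\log r)^{1/2}. \]
In particular, the Paley graph conjecture implies that $\log(1/\eta(r))=r^{1/2+o(1)}$.

We expect that $\log\log N(r)=r^{1/2+o(1)}$ as well, for the following heuristic reason. Apply the same colouring to $[N]$, with $\log\log N\le r^{1/2-\eps}$. An integer in $[N]$ has about $\log N$ factorisations $xy$ on average, while the spare colour has density smaller than any fixed power of $1/\log N$. Almost no integers of that colour should then have a factorisation with $x+y$ of the same colour, and a few more colours ought to deal with the rest. We cannot control the exceptional integers, and so we prove no new lower bound for $N(r)$.

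\appendix
\section{Two estimates from prime number theory}

We keep the parameters of Section~\ref{sec:param}. The first part of the next lemma is a standard form of the Kubilius model.

\begin{lemma}\label{lem:sieve}
Let $z\le R\le N$, let $\cR$ be a set of primes up to $R$, and fix a residue $a_p$ for each $p\in\cR$. Choose $j$ uniformly from $J\ge R^{t^{1/200}}$ consecutive integers, and put $\omega(j)=\{p\in\cR:j\equiv a_p\ (\mathrm{mod}\ p)\}$.
\begin{enumerate}
\item The law of $\omega(j)$ is within total variation $O(t^{-300})$ of that of a set containing each $p\in\cR$ independently with probability $1/p$.
\item Let $\sigma(j)=1_{\omega(j)=\emptyset}\prod_{p\in\cR}(1-1/p)^{-1}$, and define $\sigma_0$ in the same way using only the primes of $\cR$ up to $Z$. Then $\E\sigma\ll1$ and $\sup_\theta|\E(\sigma-\sigma_0)(j)e(j\theta)|\ll1/Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\lfloor t^{1/1000}\rfloor$. For $|S|\le k$, the Bonferroni inequalities give
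\begin{equation}\label{eq:bonf}
\Big|1_{\omega=S}-\sum_{T\supset S,\ |T|\le k}(-1)^{|T\setminus S|}1_{T\subset\omega}\Big|\le\sum_{T\supset S,\ |T|=k+1}1_{T\subset\omega},
\end{equation}
and $1_{|\omega|>k}\le\sum_{|T|=k+1}1_{T\subset\omega}$. We have $\Prob(T\subset\omega(j))=\prod_{p\in T}p^{-1}+O(1/J)$ and $\sum_{p\in\cR}1/p\ll\log t$. Apply these facts in both models and sum over $S$. The total variation is
\[ \ll2^k\Big(\frac{O(\log t)^{k+1}}{(k+1)!}+\frac{R^{k+1}}J\Big)\ll t^{-300}. \]
This proves (1), and also that $\E\sigma\ll1$, since the normalising product is $O(t^{130})$.

The periodic function $\sigma-\sigma_0$ has a Fourier coefficient of modulus $1/\varphi(q)$ at each reduced fraction whose denominator $q$ is a product of distinct primes of $\cR$, not all at most $Z$. Its other coefficients vanish. So all have modulus at most $1/Z$. Truncating $\sigma$ and $\sigma_0$ as in \eqref{eq:bonf}, with $S=\emptyset$, gives a trigonometric polynomial whose frequencies have denominators at most $R^k$. It differs from $\sigma-\sigma_0$ by $O(t^{-100})$ in mean absolute value, both on our interval and over a full period. Its coefficients are therefore $O(1/Z)$. There are at most $R^{2k}$ frequencies, and they are $R^{-2k}$-separated. So in its average against $e(j\theta)$, all but one of them contribute $O(R^{4k}/J)$ in total. This proves (2).
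\end{proof}

We quote the following consequence of the Vinogradov--Korobov estimate from Koukoulopoulos \cite{Kou13}. It is Lemma~3.2 there, combined with the case $k=0$ of Lemma~4.1. Being an upper bound, it is unaffected by a Siegel zero.

\begin{lemma}\label{lem:VK}
Let $\chi$ be a Dirichlet character modulo $q$, let $\xi\in\R$, and let
\[ x\ge y\ge q\exp\big((\log(3+|\xi|))^{2/3}(\log\log(3+|\xi|))^{1/3}\big),\qquad y\ge2 . \]
If $\chi$ is non-principal or $|\xi|\ge1/\log y$, then $\operatorname{Re}\sum_{y<p\le x}\chi(p)p^{-1-i\xi}\le O(1)$.
\end{lemma}

In our applications $q\le M$, $|\xi|\le N^4$ and $\log y\ge t^{100}$. The condition on $y$ holds because $\frac23\cdot130<100$.

\begin{thebibliography}{99}

\bibitem{Alw24} R.~Alweiss, \emph{Monochromatic sums and products of polynomials}, Discrete Anal. (2024), Paper No.~5.

\bibitem{Pal26} \emph{Breaking the square-root barrier for Paley cliques and bilinear character sums}, preprint, arXiv:2612.36673.

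\bibitem{DFR08} I.~Dinur, E.~Friedgut and O.~Regev, \emph{Independent sets in graph powers are almost contained in juntas}, Geom. Funct. Anal. \textbf{18} (2008), 77--97.

\bibitem{GS16} B.~Green and T.~Sanders, \emph{Monochromatic sums and products}, Discrete Anal. (2016), Paper No.~5.

\bibitem{GS25} B.~Green and M.~Sawhney, \emph{Bounds for monochromatic solutions to $\{x+y,xy\}$}, arXiv:2511.09365.

\bibitem{IK04} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{KLLM24} P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer, \emph{Hypercontractivity for global functions and sharp thresholds}, J. Amer. Math. Soc. \textbf{37} (2024), 245--279.

\bibitem{KLM23} N.~Keller, N.~Lifshitz and O.~Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.

\bibitem{Kou13} D.~Koukoulopoulos, \emph{Pretentious multiplicative functions and the prime number theorem for arithmetic progressions}, Compos. Math. \textbf{149} (2013), 1129--1149. Numbering as in arXiv:1203.0596.

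\bibitem{MT84} H.~Maier and G.~Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. \textbf{76} (1984), 121--128.

\bibitem{Mor17} J.~Moreira, \emph{Monochromatic sums and products in $\mathbf{N}$}, Ann. of Math. (2) \textbf{185} (2017), 1069--1090.

\bibitem{OAI26} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Ric25} F.~K. Richter, \emph{Sums and products in sets of positive density}, arXiv:2507.00515.

\bibitem{RT26} F.~K. Richter and K.~Tsinas, \emph{Density regularity of $\{x,x+y,xy\}$ in the integers}, arXiv:2609.30410.

\bibitem{Shk09} I.~D. Shkredov, \emph{On monochromatic solutions of some nonlinear equations in $\mathbf{Z}/p\mathbf{Z}$}, arXiv:0909.3269.

\end{thebibliography}

\end{document}
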